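\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}
\usepackage[width=5.7in,height=8.5in,centering]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Rhat}{\widehat{\RR}}
\newcommand{\Chat}{\widehat{\CC}}
\newcommand{\Qhat}{\widehat{\QQ}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\SK}{\mathcal{S}_K}
\newcommand{\cc}{\mathfrak{c}}
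\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Mob}{\textup{M\"ob}}

\title{A short uniform construction of $K$-Apollonian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stange proved that the $K$-Apollonian circle packings of an imaginary quadratic field $K\neq\QQ(\sqrt{-3})$ are governed by a thin Kleinian group, which permutes certain clusters of circles freely and transitively. We give a short, self-contained proof that treats all such fields together. The group is generated by $\PSL_2(\ZZ)$ and one Euclidean isometry, and the base cluster consists of two lines and two circles. The argument also shows that each circle of the Schmidt arrangement lies in exactly two packings.
\end{abstract}

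\maketitle

\section{Introduction}

Fix an imaginary quadratic field $K\neq\QQ(\sqrt{-3})$, and write $\OK$ for its ring of integers. The images of $\Rhat=\RR\cup\{\infty\}$ under the Bianchi group $\PSL_2(\OK)$ are known as \emph{$K$-Bianchi circles}, and together they make up the \emph{Schmidt arrangement} $\SK$ \cite{Vis}. For $K=\QQ(i)$, the arrangement contains a copy of every primitive integral Apollonian circle packing. Stange \cite{St} found a way of singling out these packings that makes sense in any $\SK$.

\begin{definition}[{\cite[Definition 1.2]{St}}]
\label{def:packing}
The \emph{sides} of a circle are the two components of its complement in $\Chat$. A set of circles \emph{straddles} a circle $C$ if its union meets both sides of $C$. Call a subset of $\SK$ \emph{admissible} if its tangency graph is connected and it straddles no $K$-Bianchi circle. A \emph{$K$-Apollonian packing} is a maximal admissible set.
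\end{definition}

\begin{theorem}[{Stange \cite[Theorem 1.3]{St}}]
\label{thm:two}
Every $K$-Bianchi circle belongs to exactly two $K$-Apollonian packings, one avoiding each of its sides.
\end{theorem}

The \emph{fundamental packing} $\Pcal_K$ is the one that contains $\Rhat$ and avoids the lower half-plane.

The main theorem of \cite{St}, Theorem 1.5 there, supplies these packings with an analogue of the Apollonian group and an analogue of Descartes quadruples. The purpose of this paper is to prove that theorem simply. We state it with our choices of group and cluster made explicit.

Let $\Mob$ be the group generated by $\PSL_2(\CC)$ and complex conjugation $\cc$. Let $\Delta$ be the discriminant of $K$. Then $\OK=\ZZ+\ZZ\tau$, where $\tau=(\epsilon+\sqrt{\Delta})/2$ and $\epsilon\in\{0,1\}$ has the parity of $\Delta$. Put $h=\Im\tau=\sqrt{-\Delta}/2$. The group is
\[
\Acal=\langle \PSL_2(\ZZ),\,g\rangle,\qquad
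g(z)=\begin{cases}\tau+\overline{z} & K\neq\QQ(i),\\ \tau-z & K=\QQ(i).\end{cases}
\]
The \emph{base cluster} $\Bcal$ consists of the lines $\Rhat$ and $\Rhat+\tau$, together with the two circles of diameter $1/(4h)$ that touch $\Rhat$ from above at $\pm1/2$ (Figure \ref{fig:cluster}). A \emph{cluster} is any image of the unordered set $\Bcal$ under $\Mob$.

\begin{theorem}[{Explicit form of \cite[Theorem 1.5]{St}}]
\label{thm:main}
The group $\Acal$ is a finitely generated Kleinian group contained in $G=\langle\PSL_2(\OK),\cc\rangle$, and the following hold.
\begin{enumerate}
\item\label{it:limit} Its limit set is the closure of $\Pcal_K$.
\item\label{it:orbit} The packing $\Pcal_K$ is the $\Acal$-orbit of $\Rhat$, and the $K$-Apollonian packings are the sets $m\Pcal_K=m\Acal\Rhat$ with $m\in G$.
\item\label{it:thin} Under $\Mob\cong O^+_{3,1}(\RR)$, its Zariski closure is $SO_{3,1}$ if $K=\QQ(i)$ and $O_{3,1}$ otherwise. It has infinite index in the integer points of that closure, so it is thin.
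\item\label{it:cluster} For each $m\in G$, the map $a\mapsto ma\Bcal$ is a bijection from $\Acal$ to the set of all clusters contained in $m\Pcal_K$.
\end{enumerate}
\end{theorem}

Thus, with $a\in\Acal$ acting on $m\Pcal_K$ as $mam^{-1}$, every packing is a single orbit, and its clusters form a principal homogeneous space for $\Acal$. Transport by $m$ is also how the other packings are handled in \cite[Proposition 8.7 and the comment after Theorem 9.2]{St}. It is unavoidable: a packing preserved by $\Acal$ itself has the limit set in its closure, and $\Pcal_K+2\tau$ does not.

\begin{figure}
\begin{tikzpicture}[scale=2.4]
\foreach \x in {-1,0,1} \draw[gray!60] (\x,0.5) circle (0.5);
\foreach \x in {-1.3333,-0.6667,-0.3333,0.3333,0.6667,1.3333}
  \draw[gray!60] (\x,0.0556) circle (0.0556);
\draw[very thick] (-1.6,0) -- (1.6,0) node[right] {$\Rhat$};
\draw[very thick] (-1.6,1) -- (1.6,1) node[right] {$\Rhat+\tau$};
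\draw[very thick] (-0.5,0.125) circle (0.125);
\draw[very thick] (0.5,0.125) circle (0.125);
\node[below] at (-0.5,0) {$-\frac12$};
\node[below] at (0.5,0) {$\frac12$};
\end{tikzpicture}
\caption{The cluster $\Bcal$ for $\QQ(i)$, in black, among other circles of $\Pcal_K$.}
\label{fig:cluster}
\end{figure}

The proof in \cite{St} uses five constructions: one for each of $\Delta=-4,-7,-8,-11$, and one for $\Delta\le-15$. The first rests on the work of Graham, Lagarias, Mallows, Wilks and Yan \cite{GLMWY}. The others go through a criterion with seven conditions, the hardest being that the group contain no symmetry of the base cluster. Each of those base clusters contains $\Rhat$ and its neighbours at $0,1,\infty$, and has a symmetry of order three in $\PSL_2(\ZZ)$. To exclude it, one shows that an infinite graph is a tree. This is done by planarity for $\Delta=-7,-8,-11$, by ghost circles for $\Delta=-15$, and by a curvature estimate for $\Delta<-15$.

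Our observation is that this difficulty disappears if $0,1,\infty$ are replaced by $-\frac12,\frac12,\infty$. The only non-trivial symmetry of $\Bcal$ is $z\mapsto-\overline z$, which visibly lies outside $\Acal$. On the other hand, $\Bcal$ can sit in a packing in essentially one way, because the fractions of denominator $2$ form a single class modulo $\ZZ$. So we need to know nothing about relations in $\Acal$ or loops in the packing. For thinness, a standard Lie algebra argument replaces the Hausdorff dimension bound of \cite{BJ} and the classification of subgroups of $O_{3,1}$. Only textbook facts about M\"obius transformations and Lie groups are assumed. The presentations that \cite{St} obtains for its particular groups are not part of the theorem, and we do not reprove them.

Several ideas are borrowed. Adjoining to $\PSL_2(\ZZ)$ one map that exchanges two adjacent lines, and reading off the limit set, is the method of \cite[Theorem 9.2]{St}. It is used there to obtain a \emph{weak} Apollonian group, for which no claim about clusters is made. Our cluster is a variation on the three-prongs of \cite[Section 11]{St}, and Proposition \ref{prop:orbit} condenses the theory of immediate tangency in \cite[Section 4]{St}. Lemma \ref{lem:meet} is contained in \cite[Section 4]{Vis}. The proof given here adapts the familiar use of congruences to keep hyperplanes from crossing (see \cite{Millson} and \cite[Section 2.3]{KPV}); Martin \cite[Section 4]{Martin} also restricts angles by means of the trace of a product of two reflections.

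Later work has studied the curvatures of these packings \cite{FSZ}, constructed wider families of packings \cite{KK,LS,Martin}, and treated the excluded field $\QQ(\sqrt{-3})$ \cite{RS}. We know of no proof of the cluster property for general $K$ other than the original one.

\section{Notations}

We write $\Gamma=\PSL_2(\ZZ)$, and $U$ and $L$ for the open upper and lower half-planes. The hypothesis $K\neq\QQ(\sqrt{-3})$ means that $|\Delta|\ge4$, or equivalently $h\ge1$. Results of \cite{St} are numbered as in the arXiv version.

Since $\cc M\cc=\overline M$, the group $G$ is the union of $\PSL_2(\OK)$ and $\PSL_2(\OK)\cc$. It is therefore discrete, and it permutes $\SK$ transitively. It contains $g$; when $K=\QQ(i)$, this is because $z\mapsto-z$ has the matrix $\operatorname{diag}(i,-i)$. Hence $\Acal$ is a Kleinian subgroup of $G$, generated by $z+1$, $-1/z$ and $g$. For every $K$ we have
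\begin{equation}
\label{eqn:g}
\Im g(z)=h-\Im z,\qquad g^2\in\Gamma.
\end{equation}
In particular, $g$ exchanges the lines $\Rhat$ and $\Rhat+\tau$.

\section{Preliminaries}

The following circles are those of Ford \cite{Ford} when $h=1$.

\begin{definition}
For $x\in\Qhat=\QQ\cup\{\infty\}$, choose $\gamma\in\Gamma$ with $\gamma(\infty)=x$. The \emph{Ford circle} at $x$ is
\[
F_x=\gamma(\Rhat+\tau)=\gamma g\Rhat.
\]
\end{definition}

The choice of $\gamma$ is immaterial, as the stabilizer of $\infty$ in $\Gamma$ consists of the integer translations. The circle $F_x$ touches $\Rhat$ at $x$ and otherwise lies in $U$. If $\gamma$ has bottom row $(q,d)$ with $q\neq0$, then $\Im\gamma(z)=\Im z/|qz+d|^2$. Maximizing this along $\Im z=h$, we find that
\begin{equation}
\label{eqn:diam}
F_{p/q}\text{ has diameter }\frac{1}{hq^2}\qquad(\gcd(p,q)=1).
\end{equation}
Thus $\Bcal=\{\Rhat,F_\infty,F_{1/2},F_{-1/2}\}$.

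\begin{lemma}
\label{lem:meet}
Suppose a $K$-Bianchi circle $C\neq\Rhat$ meets $\Rhat$ at $x$. Then $x\in\Qhat$. If $\gamma\in\Gamma$ takes $\infty$ to $x$, then $C=\gamma(\Rhat+k\tau)$ for a non-zero integer $k$.
\end{lemma}

\begin{proof}
Write $C=M\Rhat$ with $M\in\SL_2(\OK)$. The product of the reflections in $C$ and $\Rhat$ is $(M\cc M^{-1})\cc$, which has the matrix $N=M\overline M^{-1}\in\SL_2(\OK)$. Conjugation is trivial on $\OK$ modulo $\tau-\overline\tau=\sqrt\Delta$, so
\begin{equation}
\label{eqn:cong}
N\equiv I\pmod{\sqrt\Delta},\qquad\text{and hence}\qquad 2-\tr N=\det(N-I)\in\Delta\OK.
\end{equation}
Sending $x$ to $\infty$ turns the two circles into distinct lines. So $N$ is conjugate to a non-trivial rotation if the circles cross, and to a non-trivial translation if they are tangent. In the first case, $2-\tr N$ is a real number strictly between $0$ and $4$. This contradicts \eqref{eqn:cong}, since $\Delta\OK\cap\RR=\Delta\ZZ$. Therefore the circles are tangent and $N$ is parabolic. Its unique fixed point $x$ is defined over $K$ and lies on $\Rhat$, so $x\in\Qhat$.

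Replacing $M$ by $\gamma^{-1}M$, we may assume that $x=\infty$. Then $C=\Rhat+iy$ for some real $y\neq0$, and $N=\pm\left(\begin{smallmatrix}1&2iy\\0&1\end{smallmatrix}\right)$. By \eqref{eqn:cong}, the real number $k=2iy/\sqrt\Delta=y/h$ lies in $\OK$. It is thus an integer, and $C=\Rhat+k\tau$.
\end{proof}

Since $G$ is transitive on $\SK$, two distinct $K$-Bianchi circles are either disjoint or tangent. Each is contained, apart from at most one point, in one side of the other, and we say that it \emph{lies on} that side.

\section{$K$-Apollonian packings as orbits}
\label{sec:orbit}

This section proves Theorem \ref{thm:two} and Theorem \ref{thm:main}\eqref{it:orbit}.

\begin{proposition}
\label{prop:orbit}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item The orbit $\Acal\Rhat$ is admissible and avoids $L$.
\item Let $\Qcal$ be an admissible set that contains $\Rhat$ and avoids $L$. Then every circle of $\Qcal$ tangent to $\Rhat$ is a Ford circle, and $\Qcal\subset\Acal\Rhat$.
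\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $a,a'\in\Acal$. As $g^2\in\Gamma$, we can write $a^{-1}a'=\gamma_0g\gamma_1\cdots g\gamma_n$ with $\gamma_j\in\Gamma$. Put $a_j=a\gamma_0g\gamma_1\cdots g\gamma_j$ and $C_j=a_j\Rhat$. The chain $C_0,\ldots,C_n$ runs from $a\Rhat$ to $a'\Rhat$, and
\begin{equation}
\label{eqn:chain}
C_{j-1}=a_j\gamma_j^{-1}F_\infty,\qquad C_j=a_j\Rhat,\qquad C_{j+1}=a_jF_\infty.
\end{equation}
Consecutive terms are therefore distinct and tangent, so the tangency graph is connected.

Suppose that $a\Rhat$ and $a'\Rhat$ lie on opposite sides of some $D\in\SK$. The chain must change sides somewhere. So, for some $j$, either $C_j=D$ and $C_{j-1},C_{j+1}$ lie on opposite sides of $D$, or $C_j,C_{j+1}$ lie on opposite sides of $D$. The first case is impossible, since \eqref{eqn:chain} puts both $C_{j-1}$ and $C_{j+1}$ on the side $a_jU$ of $C_j$. In the second case, $\Rhat$ and $\Rhat+\tau$ lie on opposite sides of $a_j^{-1}D$, which must then pass through their common point $\infty$. Lemma \ref{lem:meet} gives $a_j^{-1}D=\Rhat+k\tau$ for an integer $k$, and $0<k<1$, which is absurd.

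Hence $\Acal\Rhat$ is admissible. It contains $F_\infty$ and does not straddle $\Rhat$, so it avoids $L$.

(b) By Lemma \ref{lem:meet}, a circle of $\Qcal$ tangent to $\Rhat$ has the form $\gamma(\Rhat+k\tau)$. Here $k\ge1$ because $\Qcal$ avoids $L$, and $k\le1$ because $\Qcal$ contains $\Rhat$ and does not straddle $\gamma(\Rhat+\tau)$. So it is a Ford circle.

We now show by induction on $n$, for all such $\Qcal$ at once, that a circle $C$ at distance $n$ from $\Rhat$ in the tangency graph of $\Qcal$ belongs to $\Acal\Rhat$. This is clear for $n=0$. If $n\geq1$, the first step of a shortest path from $\Rhat$ to $C$ is a Ford circle $a\Rhat$, where $a=\gamma g$. Since $\Rhat=aF_\infty$, the admissible set $a^{-1}\Qcal$ contains both $\Rhat$ and $F_\infty$, and so it avoids $L$. In that set, $a^{-1}C$ is at distance $n-1$ from $\Rhat$. Thus $a^{-1}C\in\Acal\Rhat$, and so $C\in\Acal\Rhat$.
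\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two} and Theorem \ref{thm:main}\eqref{it:orbit}]
An admissible set containing $\Rhat$ avoids $L$ or $U$. By Proposition \ref{prop:orbit}, it is accordingly contained in $\Acal\Rhat$ or in $\cc\Acal\Rhat$. These two sets are admissible and neither contains the other, so they are precisely the packings containing $\Rhat$. The first is $\Pcal_K$. Both statements follow, because $G$ is transitive on $\SK$ and preserves admissibility.
\end{proof}

\section{Clusters}
\label{sec:clusters}

We turn to Theorem \ref{thm:main}\eqref{it:cluster}. Let $s(z)=-\overline z$, and note that $s\Bcal=\Bcal$. An element of $\Mob$ preserving each of the lines $\Rhat$ and $F_\infty$ fixes $\infty$, so it is a Euclidean similarity, and it preserves $\Im z$. Consequently,
\begin{equation}
\label{eqn:strip}
f\Rhat=\Rhat,\quad fF_\infty=F_\infty
\quad\Longrightarrow\quad
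f(z)=z+t\ \text{ or }\ f(z)=s(z)+t,\quad\text{with }t\in\RR.
\end{equation}
In either case $f\Bcal=\Bcal+t$.

\begin{proposition}
\label{prop:transitive}
Every cluster contained in $\Pcal_K$ has the form $a\Bcal$ with $a\in\Acal$.
\end{proposition}

\begin{proof}
Let $f\Bcal\subset\Pcal_K$, where $f\in\Mob$. We are free to multiply $f$ on the left by elements of $\Acal$. As $\Pcal_K=\Acal\Rhat$, we may assume that $f\Rhat=\Rhat$. The other three circles of $f\Bcal$ are then Ford circles, by Proposition \ref{prop:orbit}. As $\Gamma$ preserves $\Rhat$ and is transitive on Ford circles, we may also assume that $fF_\infty=F_\infty$.

Now $f\Bcal=\Bcal+t$ by \eqref{eqn:strip}, so $F_{1/2}+t$ is a Ford circle of diameter $1/(4h)$. By \eqref{eqn:diam}, its point of tangency $\frac12+t$ is a fraction of denominator $2$. Hence $t\in\ZZ$, and translation by $t$ belongs to $\Acal$.
\end{proof}

\begin{proposition}
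\label{prop:free}
The stabilizer of $\Bcal$ in $\Mob$ is $\{1,s\}$, and $s\notin\Acal$.
\end{proposition}

\begin{proof}
The circles $F_{\pm1/2}$ have radius $r=1/(8h)\le1/8$, so $F_\infty$, $F_{1/2}$ and $F_{-1/2}$ are pairwise disjoint. A symmetry of $\Bcal$ must therefore preserve $\Rhat$, the only member tangent to the other three. It also preserves inversive distances \cite[Section 3.2]{Beardon}. The inversive distances from $F_\infty$ to $F_{\pm1/2}$, and from $F_{1/2}$ to $F_{-1/2}$, are respectively
\begin{equation}
\label{eqn:inv}
\frac{h-r}{r}=8h^2-1\qquad\text{and}\qquad\frac{1-2r^2}{2r^2}=32h^2-1.
\end{equation}
These differ, so the symmetry preserves $F_\infty$ too. It is then one of the maps in \eqref{eqn:strip}, and $\Bcal+t=\Bcal$ forces $t=0$.

If $K=\QQ(i)$, then $\Acal$ consists of holomorphic maps, so $s\notin\Acal$. For any other $K$, the map $s$ is not even in $G$. Otherwise $s\cc\colon z\mapsto-z$ would lie in $\PSL_2(\OK)$, whereas its matrices of determinant one are $\pm\operatorname{diag}(i,-i)$.
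\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\eqref{it:cluster}]
Each $a\Bcal$ is a cluster in $\Pcal_K$. Every cluster in $\Pcal_K$ arises in this way by Proposition \ref{prop:transitive}, and from only one $a$ by Proposition \ref{prop:free}. Finally, $m$ carries the clusters in $\Pcal_K$ bijectively to those in $m\Pcal_K$.
\end{proof}

\section{The limit set and thinness}
\label{sec:thin}

Recall that the limit set $\Lambda$ of $\Acal$ is the set of points of $\Chat=\partial\HH^3$ at which an orbit in $\HH^3$ accumulates. It is closed, invariant, and independent of the orbit.

\begin{proof}[Proof of Theorem \ref{thm:main}\eqref{it:limit}]
Let $X$ be the closure of the union of the circles of $\Pcal_K=\Acal\Rhat$. The set $\Lambda$ contains the fixed point $\infty$ of $z\mapsto z+1$. So it contains the closure $\Rhat$ of $\Gamma\infty$, and hence all of $X$. Conversely, the orbit of a point on the geodesic from $0$ to $\infty$ stays on geodesics with both ends in $X$. As $X$ is closed, that orbit accumulates only on $X$.
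\end{proof}

In \cite{St}, the limit set is defined using the orbit of $0\in\Chat$. This gives the same set, since that orbit lies in $X$ and contains a dense subset $a\Qhat$ of each circle $a\Rhat$.

Let $\MM$ be the real vector space of Hermitian $2\times2$ matrices, with the quadratic form $-\det$ of signature $(3,1)$. The usual isomorphism $\Mob\cong O^+_{3,1}(\RR)$ lets $M\in\SL_2(\CC)$ act by $T\mapsto MT\overline M^{\,t}$ and $\cc$ by $T\mapsto\overline T$. Holomorphic maps have determinant $1$ on $\MM$, and antiholomorphic maps have determinant $-1$. The elements of $\MM$ with entries in $i\OK$ form an integral lattice preserved by $G$. We take integer points with respect to this lattice; any other $G$-invariant lattice would serve equally well.

\begin{proof}[Proof of Theorem \ref{thm:main}\eqref{it:thin}]
Let $H$ be the Zariski closure of $\Acal$, and regard the Lie algebra $\mathfrak h$ of $H(\RR)$ as a real subalgebra of $\mathfrak{so}_{3,1}\cong\mathfrak{sl}_2(\CC)$. The maps $z+t$ and $z/(tz+1)$ act on $\MM$ by matrices polynomial in $t$. They lie in $H$ for all $t\in\ZZ$, and hence for all $t\in\RR$. So $H(\RR)$ contains the group $\PSL_2(\RR)$ that they generate. It also contains the connected group $g\PSL_2(\RR)g^{-1}$, which differs from $\PSL_2(\RR)$ because it preserves $\Rhat+\tau$.

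It follows that $\mathfrak h/\mathfrak{sl}_2(\RR)$ is a non-zero $\mathfrak{sl}_2(\RR)$-submodule of $\mathfrak{sl}_2(\CC)/\mathfrak{sl}_2(\RR)\cong i\,\mathfrak{sl}_2(\RR)$. The latter is the adjoint representation, which is irreducible. Thus $\mathfrak h=\mathfrak{sl}_2(\CC)$, and $H$ contains the identity component $SO_{3,1}$ of the algebraic group $O_{3,1}$. This has index two, so $H=SO_{3,1}$ if $g$ is holomorphic, and $H=O_{3,1}$ if not.

The translations $z+k\tau$, $k\in\ZZ$, form an infinite subgroup of $SO_{3,1}(\ZZ)$. It meets $\Acal$ trivially, since otherwise $\Pcal_K$ would contain a line below $\Rhat$. Hence $\Acal$ has infinite index in $H(\ZZ)$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Cluster spaces and the algebraic action}

We close with three remarks that relate the construction to the language of \cite{St}. None of them is used above.

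First, our clusters are of a \emph{cluster type} in the precise sense of \cite[Definition 8.6]{St}. Oriented circles correspond to unit vectors of $\MM$. For two circles with disjoint interiors, the inner product is minus the inversive distance (see \cite{GLMWY} and \cite[Section 6]{St}). Orient $\Rhat,F_\infty,F_{1/2},F_{-1/2}$ to have disjoint interiors. By \eqref{eqn:inv}, their Gram matrix is
\[
R=\begin{pmatrix}
1&-1&-1&-1\\
-1&1&1+2\Delta&1+2\Delta\\
-1&1+2\Delta&1&1+8\Delta\\
-1&1+2\Delta&1+8\Delta&1
\end{pmatrix},\qquad \det R=64\Delta^3\neq0.
\]
Two bases of $\MM$ with this Gram matrix differ by an element of $O_{3,1}(\RR)=\{\pm I\}\times O^+_{3,1}(\RR)$, and $-I$ only reverses orientations. So the clusters are exactly the quadruples of circles that have Gram matrix $R$ for some ordering and orientation. Descartes quadruples are characterized in the same way, with all off-diagonal entries equal to $-1$.

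Second, the dependence on $m$ disappears in the \emph{algebraic} form of the action. View $\Mob$ as a group of $4\times4$ matrices, and let $W$ have the four vectors above as its columns. Then $maW=(mW)(W^{-1}aW)$. Hence the single group $W^{-1}\Acal W$, acting on the right of $mW$, produces each cluster of $m\Pcal_K$ exactly once. To obtain integer matrices, take for $W$ a basis of the lattice of Section \ref{sec:thin}. That lattice contains the vector $\pm\left(\begin{smallmatrix}0&i\\-i&0\end{smallmatrix}\right)$ of $\Rhat$ and its images under $G$. The four circles are then fixed integer combinations of the columns, as \cite[Definition 8.6]{St} allows.

Third, we took $g$ antiholomorphic for $K\neq\QQ(i)$ only in order to have $\Acal<G$, as the theorem requires. (The groups listed in \cite{St} for $\Delta=-7$ and $\Delta\le-15$ contain a map $z\mapsto b-z$, and so lie in $\PGL_2(\OK)$ but not in $G$.) For any $K$, the half-turn $z\mapsto\tau-z$ lies in $\PGL_2(\OK)$, preserves $\SK$ and the lattice, and satisfies \eqref{eqn:g}. Together with $\Gamma$, it generates a holomorphic group, which cannot contain $s$. The proofs above therefore apply to that group as well, the Zariski closure being $SO_{3,1}$. Its conjugate by $\cc$ is the weak Apollonian group of \cite[Theorem 9.2]{St}, which thus has the cluster property too.

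\end{document}
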